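\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\def\e{{\mathrm{e}}}

\title[Unimodality under log-concave perturbations]{Unimodality of selfdecomposable laws in several dimensions under log-concave perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamazato proved that selfdecomposable laws on the line are unimodal. Whether they are star unimodal in higher dimensions is open in the absence of symmetry. We do not settle this problem, but obtain two kinds of partial results. First, we show that a continuous log-concave density on $\R^d$, convolved with an arbitrary unimodal law carried by a line, has connected superlevel sets. This extends a theorem of Ibragimov to all dimensions and covers any single stable or selfdecomposable factor. If the factor is positive with log-concave logarithm, the convolution is star unimodal. Second, we prove that a positive answer to the general problem would persist after adding any independent log-concave vector. Two open problems on convex bodies are thereby reduced to it: O'Hara's conjecture on the uniqueness of radial centres, and the Brunn--Minkowski inequality for the first Dirichlet eigenvalue of the fractional Laplacian.
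\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the shape of the law of a sum
$$
X+Z
$$
of independent random vectors in $\R^d$, where $Z$ is log-concave and $X$ is selfdecomposable. The latter means that for each $b\in(0,1)$, $X$ is distributed as $bX$ plus an independent remainder. No symmetry is assumed for either vector.

Selfdecomposable laws are the stationary laws of L\'evy-driven Ornstein--Uhlenbeck processes with scalar drift, and they include all stable and gamma laws (see Sato~\cite{Sato}). For $d=1$ the picture is complete. Yamazato~\cite{Ya} showed that $X$ is unimodal, and by Ibragimov~\cite{Ib} the sum $X+Z$ is then unimodal too. For $d\geq2$, Kanter~\cite{Ka} treated symmetric stable laws and Wolfe~\cite{Wo} all symmetric selfdecomposable laws. Their results imply that the density decreases along every ray from the origin. A law whose density decreases along all rays from some point is called star unimodal (see Olshen and Savage~\cite{OS} and Dharmadhikari and Joag-Dev~\cite{DJ}). The natural extension of Yamazato's theorem is the following statement, which to our knowledge is open.

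\medskip
\noindent{\bf (U)} {\it For every $d$, every selfdecomposable law on $\R^d$ with a continuous density is star unimodal.}
\medskip

We have not been able to prove or disprove (U). Our unconditional results concern the case $X=Rv$, with $R$ a real random variable and $v\in\R^d$. If $R$ is merely unimodal, we show that the density of $Z+Rv$ is unimodal on each line parallel to $v$, and that its maximum over such a line is a log-concave function of the line. Hence its superlevel sets are connected. If $R>0$ and $\log R$ is log-concave, we obtain star unimodality. Pr\'ekopa's theorem does not apply here, since $R$ may have an unbounded density or polynomial tails. What replaces log-concavity of $R$ is that the conditional law of $R$ has a centred score at a critical point.

Our remaining results are conditional on (U). We prove that (U) implies star unimodality of $X+Z$ for all selfdecomposable $X$ and all log-concave $Z$. This is not a formal consequence, because a bounded non-constant $Z$ is never infinitely divisible. We realise the density of $X+Z$ as a slice of a selfdecomposable density in higher dimension, and use a fixed point argument to make the slice pass through a mode.

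This transfer principle has two geometric consequences. The first concerns the extremal points of $x\mapsto\int_K|x-y|^{\alpha-n}\,dy$ for a convex body $K\subset\R^n$, which generalise the radial centres of Moszy\'nska~\cite{Mo}. O'Hara~\cite{OH1} proved that the centre is unique for $\alpha\leq1$ and $\alpha\geq n+1$, and conjectured uniqueness for all $\alpha$. In the remaining range there are results for parallel bodies and nearly spherical bodies (O'Hara~\cite{OH2,OH3}), and for axially symmetric planar bodies (Sakata~\cite{Sak}). The second concerns the first Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$. For $\alpha=2$ its Brunn--Minkowski inequality is due to Brascamp and Lieb~\cite{BL}, and Liu, Lu and Sun~\cite{LLS} recently gave a logarithmic version for symmetric bodies. For $\alpha<2$ the transition density is not log-concave, and we know of no proof for general convex bodies. We show that (U) implies both O'Hara's conjecture and this inequality. Equivalently, a counterexample to either of them would disprove (U).

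The paper proceeds as follows. Section~2 contains the unconditional results for one factor. The transfer principle is proved in Section~3, and Section~4 applies it to convex bodies. Elementary facts on star unimodal measures are collected in the Appendix.

\section{Log-concave vectors perturbed by one factor}

Log-concave laws are allowed to be degenerate unless a density is mentioned. We use the following form of the definition of star unimodality.

\begin{definition}
A probability measure $\mu$ on $\R^d$ is star unimodal about $m$ if
$$
\mu(m+b(A-m))\geq b^d\mu(A)
$$
for all Borel sets $A$ and all $b\in(0,1)$. Such a point $m$ is called a centre of $\mu$.
\end{definition}

For a continuous density $f$ this says that $f(m+b(x-m))\geq f(x)$ for all $x$ and $b$ (see Lemma~\ref{lem:star}).

Let us call $g=\e^{-V}$ \emph{regular} if $V$ is smooth and $\varepsilon I\leq D^2V\leq\varepsilon^{-1}I$ for some $\varepsilon>0$. Given a log-concave law, convolve it with the normal law of covariance $I/j$, multiply by $\e^{-|x|^2/j}$ and normalise. This gives regular densities converging weakly to the given law as $j\to\infty$. They converge uniformly if that law has a continuous density.

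Both theorems of this section rest on the next observation.

\begin{lemma}\label{lem:flux}
Let $p$ be a compactly supported, Lipschitz, unimodal density on $\R$, let $W\in C^2(\R)$ be convex, and let $\rho=cp\,\e^{-W}$ be a probability density. Suppose that $\int W'\rho=0$, and put
$$
J(r)=c\int_{-\infty}^rp'(s)\e^{-W(s)}\,ds\,.
$$
Then $J$ is not identically zero, and
\begin{equation}\label{eq:flux}
\int_r^\infty W'(s)\rho(s)\,ds=\rho(r)-J(r),\qquad 0\leq J(r)\leq\rho(r)\,.
\end{equation}
\end{lemma}
\begin{proof}
We have $\rho'=J'-W'\rho$. Integrating and using $\int W'\rho=0$ gives the identity in \eqref{eq:flux}, and shows that $J$ vanishes near $\pm\infty$. As $p$ is unimodal, $J$ first increases and then decreases. Hence $J\geq0$, and $J\not\equiv0$ because $p'\not\equiv0$. Finally, $W'$ is non-decreasing with mean zero under $\rho$, so the integral in \eqref{eq:flux} is non-negative.
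\end{proof}

We now extend Ibragimov's theorem to $\R^d$. The proof uses Hoeffding's covariance kernel, which has been applied to one-dimensional Brascamp--Lieb inequalities by Menz and Otto~\cite{MO} and Saumard and Wellner~\cite{SW}.

\begin{theorem}\label{thm:ibragimov}
Let $g$ be a continuous log-concave density on $\R^d$, let $v\neq0$, and let $R$ be a real random variable with a unimodal law. Put $f(x)=\E[g(x-Rv)]$. Then $a\mapsto f(x+av)$ is unimodal for every $x$, and
$$
F(x):=\sup_{a\in\R}f(x+av)
$$
is log-concave. Consequently, every set $\{f>t\}$ is connected.
\end{theorem}
\begin{proof}
Assume first that $g=\e^{-V}$ is regular and that $R$ has a smooth, compactly supported, unimodal density $p$. Let $x$ be a point with $\partial_vf(x)=0$. Put
$$
W(r)=V(x-rv),\qquad \rho(r)=p(r)\e^{-W(r)}/f(x)\,.
$$
Then $W''>0$ and $\int W'\rho=0$, so Lemma~\ref{lem:flux} applies. For $z\in\R^d$ let $h(r)=\partial_zV(x-rv)$. Differentiation under the integral sign gives
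\begin{equation}\label{eq:hessian}
\partial_z^2\log f(x)=\Var_\rho(h)-\int\partial_z^2V(x-rv)\rho(r)\,dr\,.
\end{equation}

Let $P$ be the distribution function of $\rho$, and $C(r,s)=P(r\wedge s)-P(r)P(s)\geq0$. Hoeffding's identity reads $\Cov_\rho(h_1,h_2)=\iint C(r,s)h_1'(r)h_2'(s)\,dr\,ds$. By \eqref{eq:flux},
$$
\int C(r,s)W''(s)\,ds=\Cov_\rho(\mathbf 1_{(r,\infty)},W')=\rho(r)-J(r)\,.
$$
We use the symmetry of $C$ and the inequality
$$
2h'(r)h'(s)\leq h'(r)^2\frac{W''(s)}{W''(r)}+h'(s)^2\frac{W''(r)}{W''(s)}
$$
to obtain
$$
\Var_\rho(h)\leq\int\frac{h'(r)^2}{W''(r)}\,(\rho(r)-J(r))\,dr\,.
$$
Since $D^2V$ is positive definite, $h'(r)^2\leq W''(r)\,\partial_z^2V(x-rv)$. As $0\leq J\leq\rho$, we find from \eqref{eq:hessian} that
\begin{equation}\label{eq:concave}
\partial_z^2\log f(x)\leq-\int\partial_z^2V(x-rv)J(r)\,dr<0\qquad\text{for }z\neq0\,.
\end{equation}

The function $f$ is positive and vanishes at infinity. Taking $z=v$ in \eqref{eq:concave}, we see that $a\mapsto f(x+av)$ has exactly one critical point $a(x)$, which is a non-degenerate maximum. Thus $a(\cdot)$ is smooth. For a direction $e$, put $z=e+\partial_ea(x)v$. Because $\partial_vf$ vanishes at $x+a(x)v$,
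$$
\partial_e^2\log F(x)=(\partial_z^2\log f)(x+a(x)v)\leq0\,.
$$
This proves the first two assertions in the smooth case.

In general, approximate $g$ uniformly by regular densities. Approximate the law of $R$ weakly by restricting it to large intervals, normalising, and convolving with a smooth log-concave density of small support. The resulting densities are unimodal by Ibragimov's theorem. Since $g$ is uniformly continuous and vanishes at infinity, the corresponding functions $f$ converge uniformly. Both assertions survive uniform limits.

Finally, $\{f>t\}$ is open. Its projection along $v$ is the convex set $\{F>t\}\cap v^\perp$, and the fibres of this projection are intervals. Hence $\{f>t\}$ is connected.
\end{proof}

Combining this with Yamazato's theorem~\cite{Ya}, we get:

\begin{corollary}
Let $Z$ have a continuous log-concave density on $\R^d$, and let $R$ be an independent real selfdecomposable random variable, for instance a stable one of any index and skewness. Then the density of $Z+Rv$ has connected superlevel sets for every $v\in\R^d$.
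\end{corollary}

For a smaller class of factors we obtain star unimodality. The proof compares two conditional laws of $R$ by monotone transport, in the manner of Cordero-Erausquin~\cite{CE}.

\begin{theorem}\label{thm:onefactor}
Let $Z$ be a log-concave random vector in $\R^d$, and let $R>0$ be independent of $Z$ and such that $\log R$ has a log-concave density. Then $Z+Rv$ is star unimodal for every $v\in\R^d$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:star}(b) we may approximate in law. So let $Z$ have a regular density $\e^{-V}$. Convolve the density of $\log R$ with a narrow normal density and multiply it by $(1-t^2/j^2)_+$, with $j$ large. We may then assume that the density $p=\e^{-\psi}$ of $R$ is smooth on a compact interval $I\subset(0,\infty)$, is positive in its interior, has simple zeros at its end points and vanishes elsewhere. Moreover,
\begin{equation}\label{eq:msu}
r\mapsto r\psi'(r)\quad\text{is non-decreasing.}
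\end{equation}
In particular, $p$ is unimodal.

Let $f$ be the density of $Z+Rv$, let $m$ maximise $f$, and fix $x\in\R^d$. It suffices to show that $(x-m)\cdot\nabla f(x)\leq0$. Put $W_0(r)=V(m-rv)$ and $W_1(r)=V(x-rv)$, and let $\rho_i$ be the probability density proportional to $p\,\e^{-W_i}$. Let $S:I\to I$ be the increasing map transporting $\rho_0$ to $\rho_1$. It is smooth in the interior of $I$. Since both densities have simple zeros at the end points, $S'$ is bounded above and away from zero. All integrals below therefore converge, and no boundary terms arise.

Let $r$ have density $\rho_0$, and put $s=S(r)$. Convexity of $V$ gives
$$
\big(\nabla V(x-sv)-\nabla V(m-rv)\big)\cdot\big(x-m-(s-r)v\big)\geq0\,.
$$
We have $\E[\nabla V(m-rv)]=0$ and $\E[\nabla V(x-sv)]=-\nabla\log f(x)$. Taking expectations,
$$
-(x-m)\cdot\nabla\log f(x)\geq-\E\big[(W_1'(s)-W_0'(r))(s-r)\big]\,.
$$
Next, $\int(\psi'+W_i')\varphi\rho_i=\int\varphi'\rho_i$. Applying this with $\varphi=S-\mathrm{id}$ for $i=0$ and $\varphi=\mathrm{id}-S^{-1}$ for $i=1$, we obtain
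\begin{equation}\label{eq:transport}
-(x-m)\cdot\nabla\log f(x)\geq\E[Q(r)]+\E\big[(\psi'(s)-\psi'(r))(s-r)\big]\,,
\end{equation}
where $Q=S'+1/S'-2\geq0$.

From \eqref{eq:msu} we have $(s\psi'(s)-r\psi'(r))(s-r)\geq0$. Dividing by $s$ and rearranging,
$$
(\psi'(s)-\psi'(r))(s-r)\geq-\psi'(r)\phi(r),\qquad \phi(r):=\frac{(S(r)-r)^2}{S(r)}\,.
$$
With $u=r/S(r)$,
$$
\phi'(r)=S'(r)-2+2u-u^2S'(r)\leq Q(r)\,.
$$
Since $\nabla f(m)=0$, Lemma~\ref{lem:flux} applies to $\rho_0$, and the function $J$ there satisfies $J'=-\psi'\rho_0$. Hence
$$
\E[-\psi'(r)\phi(r)]=\int J'\phi=-\int J\phi'\geq-\int JQ\geq-\int\rho_0Q\,.
$$
The right-hand side of \eqref{eq:transport} is thus non-negative, as required.
\end{proof}

\begin{example}
Theorem~\ref{thm:onefactor} applies to gamma factors of every shape parameter and to lognormal factors. By Simon~\cite{Si}, it also applies to positive stable factors of index at most $1/2$.
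\end{example}

\section{A transfer principle for selfdecomposable laws}

Recall that selfdecomposability is preserved by linear maps and by forming vectors with independent selfdecomposable blocks. The construction below uses the classical fact that linear images of independent gamma variables have densities given by weighted volumes of polytopes (see Karlin, Micchelli and Rinott~\cite{KMR}).

\begin{theorem}\label{thm:transfer}
Assume {\rm(U)}. If $X$ and $Z$ are independent random vectors in $\R^n$, with $X$ selfdecomposable and $Z$ log-concave, then $X+Z$ is star unimodal.
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to polytopes.} A regular density $g$ is the monotone limit of the functions $(1+l^{-1}\log g)_+^l$ as $l\to\infty$. Each of these is proportional to a marginal of the uniform law on the convex body
$$
\{(x,y)\in\R^n\times\R^l:\ |y|\leq1+l^{-1}\log g(x)\}\,.
$$
Convex bodies can in turn be approximated by polytopes. By Lemma~\ref{lem:star}(b), we may therefore assume that $Z$ consists of the first $n$ coordinates of a vector in $\R^{n+l}$ with density proportional to
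$$
\Pi(h^0-Uw),\qquad\text{where}\quad\Pi(s)=\prod_{a=1}^N(s_a)_+^\delta\,.
$$
Here $\delta>0$, $U$ is an $N\times(n+l)$ matrix, and $\{w:Uw\leq h^0\}$ is bounded with non-empty interior. Inequalities between vectors are understood coordinatewise.

Boundedness implies that $U$ is injective, and that $Uw\leq h$ entails $|w|\leq A|h|$ for some constant $A$. Let $H=\ker U^{\mathsf T}$, the orthogonal complement of the range of $U$. After a translation in $w$ we may assume $h^0\in H$. By Stiemke's theorem of the alternative, the cone
$$
C=\{c\in H:\ c_a>0\text{ for all }a\}
$$
is non-empty. It is open in $H$.

\emph{Step 2: a family of selfdecomposable densities.} Every $s\in\R^N$ can be written uniquely as $s=h-Uw$ with $h\in H$ and $w\in\R^{n+l}$. For $c\in C$, let $s$ be a random vector, independent of $X$, whose coordinates are independent gamma variables with shape $1+\delta$ and rates $c_a$. Since $c\cdot s=c\cdot h$, the pair $(w,h)$ has density proportional to $\e^{-c\cdot h}\Pi(h-Uw)$. Let $\pi$ be the projection on the first $n$ coordinates. The vector $(X+\pi w,h)$ in $\R^n\times H$ is selfdecomposable, and its density is proportional to
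$$
f_c(x,h)=\e^{-c\cdot h}F(x,h),\qquad F(x,h)=\E\int_{\R^l}\Pi\big(h-U(x-X,y)\big)\,dy\,.
$$
The function $F$ is continuous, and for a constant $A'$,
\begin{equation}\label{eq:bound}
F(x,h)\leq A'|h|^{l+N\delta}\,P\big(|x-X|\leq A|h|\big)\,.
\end{equation}
If $F(x,h)>0$, then $h$ is the orthogonal projection on $H$ of some $s\geq0$. Therefore
\begin{equation}\label{eq:decay}
c\cdot h=c\cdot s\geq|h|\min_ac_a\,.
\end{equation}
By (U), each $f_c$ is star unimodal. Moreover, $F(\cdot,h^0)$ is proportional to the density of $X+Z$. It thus suffices to find $c\in C$ for which $f_c$ has a centre of the form $(m,h^0)$.

\emph{Step 3: a convex function.} For $c\in H$ define
$$
\Theta(c)=c\cdot h^0+\log\sup_{x,h}\e^{-c\cdot h}F(x,h)\in(-\infty,\infty]\,.
$$
This function is convex and lower semicontinuous, and it is finite on $C$ by \eqref{eq:bound} and \eqref{eq:decay}. Choose $x^0$ with $F(x^0,h^0)>0$. Then $F(x^0,\cdot)$ is bounded away from zero on a ball of some radius $\varepsilon$ about $h^0$. Hence $\Theta(c)\geq\varepsilon|c|-A''$ for a constant $A''$.

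We claim that $\Theta=\infty$ outside $C$. Suppose $c_a\leq0$, and write the $a$th unit vector as $e_a=h'-Uw'$ with $h'\in H$. Then $c\cdot h'=c_a\leq0$. A translation in $y$ gives, for $t>0$,
$$
F(x^0+t\pi w',h^0+th')=\E\int_{\R^l}\Pi\big(h^0-U(x^0-X,y)+te_a\big)\,dy\,.
$$
Restricting the integral to the set where $h^0-U(x^0-X,y)>0$, we see that it is at least a positive constant times $t^\delta$. Letting $t\to\infty$ proves the claim.

It follows that the minimisers of $\Theta$ form a non-empty compact subset of $C$. Fix a compact convex set $B\subset C$ which contains them in its interior relative to $H$.

\emph{Step 4: a fixed point.} For $c\in B$, let $\Gamma(c)$ be the set of $h$ such that $(m,h)$ is a centre of $f_c$ for some $m$. It is non-empty, and convex by Lemma~\ref{lem:star}(a). A centre maximises $f_c$, and $f_c(x^0,h^0)$ is bounded away from zero for $c\in B$. By \eqref{eq:bound} and \eqref{eq:decay}, all these centres lie in one bounded set. Let $B'\subset H$ be a closed ball containing every $\Gamma(c)$. Since $f_c(x,h)$ is jointly continuous in $(c,x,h)$, the graph of $\Gamma$ is closed.

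Kakutani's fixed point theorem applies to the set-valued map
$$
(c,h)\mapsto\Big(\operatorname*{argmin}_{c'\in B}\,c'\cdot(h^0-h)\Big)\times\Gamma(c)
$$
on $B\times B'$. It yields $c\in B$ and a centre $(m,h)$ of $f_c$ such that
\begin{equation}\label{eq:vi}
(c'-c)\cdot(h^0-h)\geq0\qquad\text{for all }c'\in B\,.
\end{equation}
As $(m,h)$ maximises $f_c$, we have for $c'\in B$
$$
\Theta(c')\geq c'\cdot(h^0-h)+\log F(m,h)=\Theta(c)+(c'-c)\cdot(h^0-h)\geq\Theta(c)\,.
$$
So $c$ minimises $\Theta$ over $B$, and hence over $H$. It therefore lies in the interior of $B$, and \eqref{eq:vi} forces $h=h^0$. This completes the proof.
\end{proof}

\begin{remark}
The proof uses {\rm(U)} only for sums of $X$ and finitely many independent gamma variables along fixed directions, but in spaces of unbounded dimension.
\end{remark}

\section{Application to convex bodies}

Throughout this section, a convex body is a compact convex subset of $\R^n$ with non-empty interior.

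We start with radial centres. For $1<\alpha<n+1$, put $k_\alpha(y)=|y|^{\alpha-n}/(n-\alpha)$ if $\alpha\neq n$, and $k_n(y)=-\log|y|$. In both cases $\nabla k_\alpha(y)=-y|y|^{\alpha-n-2}$, which is locally integrable. The potential
$$
V_\alpha(x)=\int_Kk_\alpha(x-y)\,dy
$$
of a convex body $K$ is thus of class $C^1$. Its maximisers are the $r^{\alpha-n}$-centres of $K$ in the sense of O'Hara~\cite{OH1}, and this range of $\alpha$ is the one left open there.

\begin{theorem}\label{thm:ohara}
Assume {\rm(U)}. For every convex body $K$ and every $\alpha\in(1,n+1)$, the potential $V_\alpha$ has exactly one maximiser, and it is non-increasing along every ray from that point.
\end{theorem}
\begin{proof}
Let $T$ be gamma distributed with shape $\alpha/2$ and rate $\varepsilon>0$, and let $G$ be an independent standard normal vector in $\R^n$. The variance mixture $\sqrt T\,G$ is selfdecomposable. Indeed, if $T$ is distributed as $b^2T+T_b$, then $\sqrt T\,G$ is distributed as $b\sqrt T\,G+\sqrt{T_b}\,G'$, with $T$, $T_b$, $G$ and a copy $G'$ of $G$ all independent. Its density is proportional to
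$$
k^\varepsilon(y)=\int_0^\infty t^{(\alpha-n)/2-1}\e^{-\varepsilon t-|y|^2/(2t)}\,dt\,.
$$
We have
$$
\nabla k^\varepsilon(y)=-y\int_0^\infty t^{(\alpha-n)/2-2}\e^{-\varepsilon t-|y|^2/(2t)}\,dt\,.
$$
As $\varepsilon\downarrow0$, the last integral increases to $A|y|^{\alpha-n-2}$, where $0<A<\infty$ because $\alpha<n+2$. Hence $\nabla k^\varepsilon\to A\nabla k_\alpha$ in $L^1_{\mathrm{loc}}$. The functions $V^\varepsilon=\mathbf 1_K*k^\varepsilon$ are therefore of class $C^1$, and $\nabla V^\varepsilon\to A\nabla V_\alpha$ pointwise.

If $x$ is not an interior point of $K$, there is a unit vector $\nu$ with $\nu\cdot(x-y)\geq0$ for all $y\in K$. Then $\nu\cdot\nabla V^\varepsilon(x)<0$ and $\nu\cdot\nabla V_\alpha(x)<0$. So all critical points of these functions lie in the interior of $K$.

By Theorem~\ref{thm:transfer}, with $Z$ uniform on $K$, there is a maximiser $m_\varepsilon\in K$ of $V^\varepsilon$ such that $(x-m_\varepsilon)\cdot\nabla V^\varepsilon(x)\leq0$ for all $x$. Along a subsequence $m_\varepsilon\to m$, and
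$$
(x-m)\cdot\nabla V_\alpha(x)\leq0\qquad\text{for all }x\in\R^n\,.
$$
Thus $V_\alpha$ is non-increasing along rays from $m$, and $m$ is a maximiser.

Suppose that $m'\neq m$ is another one. Both are interior points of $K$, and $V_\alpha$ is constant on the segment between them. By the divergence theorem,
$$
\nabla V_\alpha(x)=-\int_{\partial K}k_\alpha(x-y)\nu_K(y)\,dS(y)\,,
$$
where $\nu_K$ is the outer normal. This shows that $V_\alpha$ is real analytic in the interior of $K$. It is therefore constant on the whole chord of $K$ through $m$ and $m'$. The end points of this chord are then maximisers lying on $\partial K$, which is impossible.
\end{proof}

We turn to the fractional Laplacian. For $0<\alpha<2$, its first Dirichlet eigenvalue on a convex body $K$ is
$$
\lambda_\alpha(K)=\inf\Big\{\int_{\R^n}|\xi|^\alpha|\widehat u(\xi)|^2\,d\xi:\ \|u\|_2=1,\ u=0\text{ outside }K\Big\}\,,
$$
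where $\widehat u$ is the unitary Fourier transform. As Brascamp and Lieb~\cite{BL} did for $\alpha=2$, we discretise time. Let $p_\tau$ be the density with characteristic function $\e^{-\tau|\xi|^\alpha}$. Let $\mu_\tau(K)$ be the norm of the operator $u\mapsto\mathbf 1_K\,(p_\tau*u)$ on $L^2(K)$, which is non-negative definite and Hilbert--Schmidt. Define
$$
Z_{N,\tau}(K)=\int_{K^N}\prod_{i=1}^Np_\tau(x_{i+1}-x_i)\,dx_1\cdots dx_N\,,
$$
where the indices are taken modulo $N\geq3$.

\begin{lemma}\label{lem:trotter}
For every convex body $K$,
$$
\lim_{N\to\infty}Z_{N,\tau}(K)^{1/N}=\mu_\tau(K),\qquad
\lim_{\tau\downarrow0}\frac{1-\mu_\tau(K)}{\tau}=\lambda_\alpha(K)\,.
$$
\end{lemma}
\begin{proof}
The first limit holds because $Z_{N,\tau}(K)$ is the sum of the $N$th powers of the eigenvalues of the operator. For the second, note that
$$
\frac{1-\mu_\tau(K)}{\tau}=\min_u\int\frac{1-\e^{-\tau|\xi|^\alpha}}{\tau}|\widehat u(\xi)|^2\,d\xi\leq\lambda_\alpha(K)\,,
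$$
where $u$ runs over the unit vectors of $L^2(K)$. Let $u_\tau$ be minimisers. Any sequence $\tau\downarrow0$ has a subsequence along which $u_\tau\to u$ weakly in $L^2(K)$. Then $\widehat u_\tau\to\widehat u$ pointwise and boundedly. For $L>0$,
$$
\int_{|\xi|>L}|\widehat u_\tau|^2\,d\xi\leq\frac{\tau\lambda_\alpha(K)}{1-\e^{-\tau L^\alpha}}\longrightarrow\frac{\lambda_\alpha(K)}{L^\alpha}\,,
$$
so $\|u\|_2=1$. Fatou's lemma now gives $\liminf(1-\mu_\tau(K))/\tau\geq\lambda_\alpha(K)$.
\end{proof}

\begin{theorem}\label{thm:bm}
Assume {\rm(U)}. Let $K_0$ and $K_1$ be convex bodies and put $K_t=(1-t)K_0+tK_1$. Then, for $0<\alpha<2$ and $t\in[0,1]$,
$$
\lambda_\alpha(K_t)^{-1/\alpha}\geq(1-t)\lambda_\alpha(K_0)^{-1/\alpha}+t\lambda_\alpha(K_1)^{-1/\alpha}\,.
$$
\end{theorem}
\begin{proof}
Fix $N$ and $\tau$. Let $(t,x_1,\dots,x_N)$ be uniformly distributed on the convex body defined by $t\in[0,1]$ and $x_1,\dots,x_N\in K_t$. The vector
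$$
Z=(t,x_2-x_1,\dots,x_N-x_{N-1},x_1-x_N)
$$
is log-concave. Let $X=(0,S_1,\dots,S_N)$, where the $S_i$ have density $p_\tau$ and are independent of each other and of $Z$. This vector is selfdecomposable. By Theorem~\ref{thm:transfer}, $X+Z$ is star unimodal. Its density is proportional to
$$
f(t,\xi)=\mathbf 1_{[0,1]}(t)\int_{K_t^N}\prod_{i=1}^Np_\tau(\xi_i-x_{i+1}+x_i)\,dx_1\cdots dx_N\,,
$$
which is continuous on $[0,1]\times\R^{nN}$.

Relabelling the points $x_i$ and using that $p_\tau$ is even, we see that $f$ is invariant under the maps
$$
(\xi_i)_i\mapsto(\xi_{i+1})_i\qquad\text{and}\qquad(\xi_i)_i\mapsto(-\xi_{-i-1})_i\,.
$$
These generate a finite group whose only fixed vector is $\xi=0$. By Lemma~\ref{lem:star}(a), there is a centre of the form $(t^*,0)$. By Lemma~\ref{lem:star}(c) and continuity, the function $f(t,0)=Z_{N,\tau}(K_t)$ on $[0,1]$ is non-decreasing for $t\leq t^*$ and non-increasing for $t\geq t^*$. In particular,
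$$
Z_{N,\tau}(K_t)\geq\min\{Z_{N,\tau}(K_0),Z_{N,\tau}(K_1)\}\,.
$$
Letting $N\to\infty$ and then $\tau\downarrow0$, Lemma~\ref{lem:trotter} gives
\begin{equation}\label{eq:quasi}
\lambda_\alpha(K_t)\leq\max\{\lambda_\alpha(K_0),\lambda_\alpha(K_1)\}\,.
\end{equation}

It remains to use the scaling $\lambda_\alpha(aK)=a^{-\alpha}\lambda_\alpha(K)$. Put $a_i=\lambda_\alpha(K_i)^{-1/\alpha}$ and $a=(1-t)a_0+ta_1$. The bodies $K_i/a_i$ have eigenvalue one, and $K_t/a$ is their Minkowski combination with parameter $ta_1/a$. Applying \eqref{eq:quasi} to them yields $\lambda_\alpha(K_t)^{-1/\alpha}\geq a$.
\end{proof}

We stress that Theorems~\ref{thm:transfer}, \ref{thm:ohara} and~\ref{thm:bm} depend on (U). The unconditional results of Section~2 do not supply the required cases, since the vectors $X$ used in this section are not carried by a line.

\appendix

\section{A result on star unimodal measures}

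For completeness we prove the standard facts used above (compare \cite{DJ,OS}). Write $T_{m,b}(x)=m+b(x-m)$.

\begin{lemma}\label{lem:star}
Let $\mu$ and $\mu_j$ be probability measures on $\R^d$.
\begin{enumerate}
\item[(a)] The set of centres of $\mu$ is convex. If $\mu$ is star unimodal and invariant under a finite group of linear maps, then it has a centre fixed by the group.
\item[(b)] If the $\mu_j$ are star unimodal and converge weakly to $\mu$, then $\mu$ is star unimodal.
\item[(c)] Let $\mu$ have a density $f$. If $m$ is a centre and $f$ is continuous at $x$ and at $T_{m,b}(x)$, then $f(T_{m,b}(x))\geq f(x)$. Conversely, if this inequality holds for all $x$ and all $b\in(0,1)$, then $m$ is a centre.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $m_0$ and $m_1$ be centres and $m=(1-\theta)m_0+\theta m_1$, with $0<\theta<1$. For $b\in(0,1)$, put $b_0=1-(1-\theta)(1-b)$ and $b_1=b/b_0$. Both numbers lie in $(0,1)$, and $T_{m,b}=T_{m_0,b_0}\circ T_{m_1,b_1}$. Hence $\mu(T_{m,b}A)\geq b^d\mu(A)$, so $m$ is a centre. For the second claim, average a centre over its orbit.

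(b) Let $m_j$ be a centre of $\mu_j$. By tightness there is a compact set $A$ with $\mu_j(A)\geq3/4$ for all $j$. Choose $b$ with $b^d=1/2$. Then $\mu_j(T_{m_j,b}A)\geq3/8$, so $T_{m_j,b}A$ meets $A$. This shows that the $m_j$ are bounded, and we may assume $m_j\to m$. The centre property is equivalent to
$$
\int\varphi\circ T_{m_j,b}^{-1}\,d\mu_j\geq b^d\int\varphi\,d\mu_j
$$
for all $b\in(0,1)$ and all continuous $\varphi\geq0$ with compact support. These inequalities pass to the limit.

(c) We have $\mu(T_{m,b}A)=b^d\int_Af(T_{m,b}(y))\,dy$. The converse assertion follows at once, and the direct one by letting $A$ be a ball shrinking to $x$.
\end{proof}

\end{document}
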